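\documentclass[pra,onecolumn,amssymb,amsmath]{revtex4}
\usepackage{bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cz}{\tilde c_0}
\newcommand{\cs}{\tilde c_2}
\newcommand{\kb}{k_{\mathrm B}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Critical phase-space density of two-dimensional antiferromagnetic
spin-$1$ Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of antiferromagnetic spin-$1$ Bose gases have indicated that the
scalar law for the Berezinskii-Kosterlitz-Thouless critical density fails when
the transition is driven by half-quantum vortices [Phys.~Rev.~A {\bf 81},
033616 (2010)]. We derive the law that replaces it. For dimensionless couplings
$\cs\ll\cz\ll1$, the critical phase-space density is
$\ln(1/\cz)+(N-1)\ln(1/\cs)+4\ln\ln(\cz/\cs)+\mathrm{const}$, with $N=2$ for
the in-plane and $N=3$ for the out-of-plane nematic. We also obtain the
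superfluid density to two-loop order at any ratio of the couplings, which gives
an approximation to the critical density with no adjustable parameter. In a
large, weakly interacting trapped gas, the out-of-plane nematic has the lower
reduced transition temperature.
\end{abstract}

\maketitle

\section{Introduction}
A two-dimensional (2D) Bose gas becomes superfluid through the binding of
vortices at the Berezinskii-Kosterlitz-Thouless (BKT) transition~\cite{BKT}.
Let $\lambda=\sqrt{2\pi\hbar^2/m\kb T}$, and let $D=n\lambda^2$ and
$D_s=n_s\lambda^2$ be the total and superfluid phase-space densities. In a
scalar gas, $D_s$ jumps from $0$ to $4$ at the transition~\cite{Nelson}. For a
small dimensionless coupling $\tilde g$, this happens at~\cite{Fisher,PRS}
\be
\label{scalar}
D_c=\ln(C/\tilde g),\qquad C=380\pm3 .
\ee
This relation locates the transition in terms of quantities that an experiment
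controls.

An antiferromagnetic spin-$1$ gas~\cite{Ho} has a density coupling $\cz$ and a
spin coupling $\cs>0$. Mukerjee, Xu, and Moore showed that its transition is
driven by half-quantum vortices (HQVs) and has a fourfold
jump~\cite{Mukerjee}. Phase diagrams in the presence of spin anisotropy have
been obtained with Monte Carlo simulations~\cite{Podolsky,James,Kobayashi}.
Pietil\"a, Simula, and M\"ott\"onen simulated a trapped $^{23}$Na gas with the
nematic axis either confined to a plane or free~\cite{PSM}. They found
$D\approx25$ at the crossover in both cases, far above Eq.~\eqref{scalar}, and
left open the form of its spinor counterpart. Their data also suggested,
inconclusively, a higher reduced crossover temperature for the free axis. Later
analytical estimates for multicomponent gases have applied Eq.~\eqref{scalar}
to a single spin component~\cite{Underwood}, or have combined noninteracting
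Bogoliubov modes with the vortex flow equations~\cite{Karle}. To our knowledge,
the spinor counterpart of Eq.~\eqref{scalar} has not been derived.

Here we derive it from a two-loop calculation of the superfluid density and a
renormalization-group (RG) resummation of the logarithms of $\cz/\cs$. The
resummation follows the treatment of weakly anisotropic magnets by Hikami and
Tsuneto~\cite{Tsuneto} and by Irkhin and Katanin~\cite{Irkhin}, who also found
a double logarithm. Our main results are Eqs.~\eqref{main}, \eqref{law},
and~\eqref{trapweak}. They are asymptotic expansions derived by the usual
methods of statistical field theory. The coefficients of the logarithms are
exact and include the effect of vortices. The additive constant, and hence the
numbers given for sodium, come from a truncated series and are approximate.

\section{Formalism}
We consider a uniform, unmagnetized gas whose axial motion is frozen. In terms
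of the scattering lengths $a_0$, $a_2$ and the axial oscillator length $a_z$,
the couplings are $\cz=\sqrt{8\pi}(a_0+2a_2)/3a_z$ and
$\cs=\sqrt{8\pi}(a_2-a_0)/3a_z$. In the Cartesian basis, the squared spin
density is $|\vec\Psi|^4-|\vec\Psi\cdot\vec\Psi|^2$. As in Ref.~\cite{PSM},
the out-of-plane nematic has $N=3$ components and no Zeeman shift. In the
in-plane nematic, a large negative quadratic Zeeman shift removes $\Psi_z$ and
leaves $N=2$. We keep $N$ general and write
\be
M=N-1,\qquad \gamma=\cs/\cz\in(0,1],\qquad \ell=\ln(1/\gamma),\qquad
\alpha=1+M\gamma,\qquad \zeta=\pi^2/3 .
\ee

At weak coupling, interactions matter beyond the Hartree-Fock level only for
highly occupied modes. These form a classical field~\cite{PRS,PS}. The
corrections to this description vanish as $\cz$ times powers of logarithms, and
the limit $\cz\to0$ is always taken first. With $\vec\psi=\lambda\vec\Psi$ and
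lengths in units of $\lambda/\sqrt{4\pi}$, the Boltzmann weight is
$e^{-\mathcal A}$, where
\be
\label{action}
\mathcal A=\int\frac{\mathrm d\bm r}{4\pi}\Big[|\nabla\vec\psi|^2
+\frac u2\big(|\vec\psi|^2-\rho\big)^2
+\frac v2\big(|\vec\psi|^4-|\vec\psi\cdot\vec\psi|^2\big)\Big],
\qquad u=\frac{\cz}{2\pi},\quad v=\frac{\cs}{2\pi}.
\ee

The only ultraviolet divergence is the tadpole. In $d=2-2\ep$ dimensions with
the $\overline{\mathrm{MS}}$ measure, the tadpole of squared mass $x$ is
\be
t(x)=e^{\gamma_{\mathrm E}\ep}\,\Gamma(\ep)\,x^{-\ep}=1/\ep-\ln x+O(\ep).
\ee
The Bose distribution gives $-\ln(1-e^{-x})=-\ln x+O(x)$ for the same diagram.
The quantum gas is therefore recovered by subtracting the poles:
\be
\label{matching}
D=\langle|\vec\psi|^2\rangle-N/\ep,\qquad
\mu/\kb T=u\rho-u(N+\alpha)/\ep .
\ee
Here $D$ counts all atoms, including those in the weakly occupied modes.

A rescaling of lengths removes $\cz$ from Eq.~\eqref{action}. It shifts every
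tadpole by $-\ln\cz$ and leaves $D_s$ unchanged. As in the scalar
gas~\cite{PRS,PS}, the state of the classical field thus depends only on
$D+N\ln\cz$ and on $\gamma$. In particular,
\be
\label{scaling}
D_c=N\ln(1/\cz)+\Phi_N(\gamma)
\ee
for some function $\Phi_N$. We parametrize $D+N\ln\cz$ by the root $K>N$ of
\be
\label{Kdef}
D=K+N\ln\frac{\pi}{\cz K}.
\ee
Physically, $K$ is the phase-space density of the quasicondensate on the scale
of the density healing length.

\section{Topological defects and the superfluid jump}
The minima of Eq.~\eqref{action} are $\vec\psi\propto e^{i\theta}\hat{\bm n}$
with a real unit vector $\hat{\bm n}$. Both $\theta$ and $\hat{\bm n}$ turn by
$\pi$ around a HQV. For $N=3$, the axis $\hat{\bm n}$ is disordered at long
distances~\cite{Polyakov}, so only the phase contributes to the logarithmic
energy of a HQV. The transition then takes place at $D_s=16$~\cite{Mukerjee}.

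For $N=2$, the interaction depends only on the densities of the Zeeman
components $\psi_{\pm1}$. The classical action is therefore invariant under
$\psi_{-1}\to\psi_{-1}^*$, which forbids a term
$\nabla\theta_{1}\cdot\nabla\theta_{-1}$ in the long-distance energy. Each
component has stiffness $D_s/2$, and a HQV is an ordinary vortex in one of
them. It unbinds at $D_s/2=4$, in agreement with the doubled jump found
numerically in Ref.~\cite{Kobayashi}. Hence
\be
\label{jump}
D_s^*=8\quad(N=2),\qquad D_s^*=16\quad(N=3).
\ee

\section{Superfluid and normal components\label{twoloopsec}}
To use Eq.~\eqref{jump}, we need the relation between $D$ and $D_s$. Put
$\vec\psi=e^{i\bm q\cdot\bm r}\vec\chi$ with periodic $\vec\chi$, and let
$\kb Tf/4\pi$ be the grand potential per unit area. The superfluid density is
defined by $f(\bm q)-f(0)=D_sq^2+o(q^2)$. Since $f$ is invariant under the
symmetry group, its expansion about an ordered state is infrared
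finite~\cite{Elitzur}. The expansion parameter is $1/D_s$.

The two-loop calculation is given in the Appendix. In terms of
\be
S=D_s+N,
\ee
the result is
\be
\label{twoloop}
D=S+\ln\frac{\pi}{\cz S}+M\ln\frac{\pi}{\cs S}
+\frac{\zeta+M[4\ell+\eta(\gamma)]}{S}+O(S^{-2}).
\ee
The first three terms are the Landau result for one density branch and $M$ spin
branches. The last term is due to the interactions between these excitations.
The function $\eta$ is given explicitly in Eq.~\eqref{eta}. It is bounded on
$0<\gamma\le1$, with
\be
\label{etavalues}
\eta(0)=(\zeta+1)/2,\qquad \eta(1/25)\approx3.16,\qquad \eta(1)=\pi^2 .
\ee

Equation~\eqref{twoloop} can be checked at $N=2$, $\gamma=1$. The system then
separates into two scalar gases with $\tilde g=2\cz$, each with half of $D$ and
$S$. The $N=1$ formula requires the numerator of the last term to be $4\zeta$,
and indeed $\zeta+\eta(1)=4\zeta$.

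Table~\ref{table} compares the $N=1$ formula with the published Monte Carlo
data of Prokof'ev and Svistunov~\cite{PS}. The agreement is about one percent
or better for $D_s>7$. Vortex pairs are absent from every order of the loop
expansion, and their effect shows near the scalar transition. The formula falls
short by $0.75$ at $D_s=4$, but by only $0.08$ at $D_s=7.3$.

\begin{table}[h]
\caption{\label{table} The quantity $D+\ln\tilde g$ for the scalar gas. The
first column is Eq.~\eqref{scalar}. The others follow from Table~I of
Ref.~\cite{PS}, in whose notation $D_s=4f$ and
$D+\ln\tilde g=\ln380+\pi(\theta-1.068+X)$. The errors quoted there amount to
about $0.05$ in this comparison.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$D_s$ & 4 & 5.73 & 7.29 & 9.48 & 13.39 & 20.54 & 27.48 & 34.32\\
Refs.~\cite{PRS,PS} & 5.94 & 6.68 & 7.80 & 9.59 & 13.04 & 19.75 & 26.30 & 32.82\\
Eq.~\eqref{twoloop} & 5.19 & 6.46 & 7.72 & 9.59 & 13.10 & 19.77 & 26.39 & 32.99
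\end{tabular}
\end{ruledtabular}
\end{table}

\section{Weak spin-dependent interaction}
At fixed $S$, the term $4M\ell/S$ in Eq.~\eqref{twoloop} grows without bound as
$\gamma\to0$, so the series must be resummed. For $v=0$, the action has
$O(2N)$ symmetry and there is no transition~\cite{Kobayashi}. For
$\gamma\ll1$, the amplitude of $\vec\psi$ is much heavier than all other modes.
Integrating it out leaves a nonlinear $\sigma$ model for a complex unit vector
$\vec s$,
\be
\label{nlsm}
\mathcal A=\int\frac{\mathrm d\bm r}{4\pi}\Big[\kappa|\nabla\vec s|^2
+\frac12v_\Lambda\kappa^2\big(1-|\vec s\cdot\vec s|^2\big)\Big].
\ee
Here $\kappa$ and $v_\Lambda$ are $\overline{\mathrm{MS}}$ couplings at the
momentum scale $\Lambda$. The omitted terms are suppressed by $\gamma$ times
powers of $\ell$.

The only quadratic invariant of $U(1)\times O(N)$ is $|\vec s|^2$. Up to a
constant, the potential in Eq.~\eqref{nlsm} is therefore a spherical harmonic
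of degree four on $S^{2N-1}$. We use two known results for the $O(\mathcal N)$
model with coupling $2\pi/\kappa$. The stiffness obeys~\cite{Hikami}
\[
\frac{\mathrm d\kappa}{\mathrm d\ln\Lambda}=(\mathcal N-2)
\Big[1+\frac1\kappa+\frac{\mathcal N+2}{4\kappa^2}+O(\kappa^{-3})\Big].
\]
A harmonic of degree $j$ has scaling dimension
$j(j+\mathcal N-2)/2\kappa+O(\kappa^{-3})$, with no two-loop
term~\cite{Brezin}. For $\mathcal N=2N$ and $j=4$, these give
\be
\label{flow}
\frac{\mathrm d\kappa}{\mathrm d\ln\Lambda^2}
=M\Big[1+\frac1\kappa+\frac{N+1}{2\kappa^2}\Big],\qquad
\frac{\mathrm d\ln(v_\Lambda\kappa^2)}{\mathrm d\ln\Lambda^2}
=\frac{2(N+1)}{\kappa},
\ee
up to $O(\kappa^{-3})$. Differentiation shows that the flow conserves
\be
\label{invariant}
\mathcal I=M\ln\frac{2v_\Lambda}{\Lambda^2}+\kappa+1-5\ln\kappa
-\frac{3N+5}{2\kappa}+O(\kappa^{-2}).
\ee
The model has two couplings, and one combination of them only sets the unit of
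length. All its dimensionless properties are thus functions of $\mathcal I$.

We evaluate $\mathcal I$ at both ends of the flow. At the spin healing length,
we insert the two-loop relation~\eqref{kappa} between $\kappa$ and $D_s$, which
is derived in the Appendix. This gives
\be
\label{IR}
\mathcal I=S-(N+4)\ln S+\frac{1+M\eta(0)}{S}+O(S^{-2}).
\ee

At the density healing length, $\Lambda^2=2uK$, the amplitude is eliminated
without large logarithms. Both $\kappa/K$ and $v_\Lambda/v$ are then power
series in $1/K$ that start with unity and do not depend on $\gamma$. Hence
\be
\label{UV}
\mathcal I=-M\ell+K-(N+4)\ln K+k_0+\frac{k_1}{K}+O(K^{-2}),
\ee
where $k_0$ and $k_1$ are pure numbers. With Eq.~\eqref{Kdef}, this becomes
\be
\label{DI}
D=\mathcal I+\ln\frac{\pi^NK^4}{\cz\cs^{M}}-k_0-\frac{k_1}{K}+O(K^{-2}).
\ee

To fix $k_0$ and $k_1$, we insert Eq.~\eqref{IR} into Eq.~\eqref{DI} and take
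$S\gg\ell\gg1$, where Eq.~\eqref{twoloop} also holds. In this regime,
$4\ln(K/S)\simeq4(M\ell-k_0)/S$. The RG thus reproduces the term $4M\ell/S$,
which the Appendix obtains independently from the diagrams. The remaining terms
agree if $k_0=0$ and $k_1=1-\zeta$.

Finally, we restore the full function $\eta(\gamma)$, which supplies the power
corrections in $\gamma$ at order $1/S$. The result is
\be
\label{main}
\boxed{\;D=S+\ln\frac{\pi}{\cz S}+M\ln\frac{\pi}{\cs S}+4\ln\frac KS
+\frac{1+M\eta(\gamma)}{S}+\frac{\zeta-1}{K}+O(S^{-2}).\;}
\ee
At fixed $\gamma$, this reduces to Eq.~\eqref{twoloop}. Its remainder, however,
stays bounded as $\gamma\to0$. Equations~\eqref{Kdef} and~\eqref{main}
determine the superfluid density from the total density without any use of the
universal jump, as was called for in Ref.~\cite{PSM}.

\section{Critical density and transition temperature}
The core of a HQV is ferromagnetic and has $|\vec s|=1$, so HQVs are smooth
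configurations of the model~\eqref{nlsm}. The transition, with all vortex
effects included, therefore occurs at a value $\mathcal I_c$ that depends only
on $N$. Equation~\eqref{DI} requires large $K$ but does not require large $S$.
With $C_N=\pi^Ne^{\mathcal I_c}$, it gives for $\gamma\to0$
\be
\label{law}
\boxed{\;D_c=\ln\frac{C_NK^4}{\cz\,\cs^{\,N-1}}+\frac{\pi^2/3-1}{K}
+O(K^{-2}).\;}
\ee
This is the spinor counterpart of Eq.~\eqref{scalar}. By Eq.~\eqref{UV},
$K=M\ell+O(\ln\ell)$ at the transition, so that
\be
\label{loglog}
D_c=\ln\frac1{\cz}+(N-1)\ln\frac1{\cs}+4\ln\ln\frac{\cz}{\cs}
+\ln\big[(N-1)^4C_N\big]+O\Big(\frac{\ln\ell}{\ell}\Big).
\ee
The coefficient of the double logarithm is the same for every $N\ge2$. The
critical densities of the two nematics differ by $\ln(1/\cs)+O(1)$, so they do
not share a common value in the thermodynamic limit.

Numerical values follow by setting $D_s=D_s^*$ in Eqs.~\eqref{IR}
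and~\eqref{main}. This step neglects the $O(S^{-2})$ terms and the bound
vortex pairs. We use the sodium parameters of Ref.~\cite{PSM}, $\cz=0.028$ and
$\gamma=1/25$. For the out-of-plane nematic, $S=19$ and
\be
C_3\approx8,\qquad D_c\approx32.9\quad(K\approx28.8).
\ee
The neglect of vortices should be mild here. The axis $\hat{\bm n}$ has a
stiffness close to $D_s$ at the spin healing length and disorders only on an
exponentially larger scale. A small HQV pair of size $R$ thus pays both phase
and spin energy, $(D_s/2)\kb T\ln R$ in total. At $D_s=16$, this equals the
energy of a scalar vortex pair at $D_s=8$. Table~\ref{table} then suggests an
error of a few tenths in the classical-field value of $D_c$. This is an
estimate and not a bound.

For the in-plane nematic, $S=10$ and Eq.~\eqref{main} gives $D_c\approx20.7$.
Vortex pairs matter more in this case. At $\gamma=1$, where Eq.~\eqref{scalar}
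implies $D_c=2\ln(190/\cz)$, the truncated series is too low by $1.5$. A
similar shift for sodium would give $D_c\approx22$.

We turn to a large harmonic trap of frequency $\omega_\perp$. In the
local-density approximation, the atom number is
$N_{\mathrm{tot}}=(\kb T/\hbar\omega_\perp)^2\mathcal P$, where
$\mathcal P=P\lambda^2/\kb T$ is the reduced pressure at the center. As in
Ref.~\cite{PSM}, let $T_0$ be the condensation temperature of the ideal
$N$-component gas with the same $N_{\mathrm{tot}}$. The center becomes
superfluid at
\be
\label{Tprime}
T'_{\mathrm{BKT}}=T_{\mathrm{BKT}}/T_0=\big(N\pi^2/6\mathcal P_c\big)^{1/2}.
\ee

Consider the reduced free energy $\mathcal F=D\mu/\kb T-\mathcal P$. After the
ideal-gas constant and the Hartree-Fock energy are removed, the rest is
ultraviolet finite and scales as an inverse area. The rescaling that led to
Eq.~\eqref{scaling} therefore gives
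\be
\label{free}
\mathcal F=-\frac{N\pi^2}{6}+\frac{\cz}{4\pi}
\Big[\Big(1+\frac\alpha N\Big)D^2+\varphi(K,\gamma)\Big],\qquad
\mathcal P=D\,\partial_D\mathcal F-\mathcal F .
\ee
At the transition, $\varphi$ and $\partial_D\varphi$ do not depend on $\cz$.
Equations~\eqref{scaling} and~\eqref{Tprime} then yield, at fixed $\gamma$,
\be
\label{trapweak}
1-T'_{\mathrm{BKT}}=\frac{3}{4\pi^3}\big[(N+1)\cz+(N-1)\cs\big]\ln^2\cz
+O(\cz\ln\cz).
\ee
For $N=1$, this agrees with Ref.~\cite{Holzmann}. The depression for $N=3$
exceeds that for $N=2$ by the factor $(4+2\gamma)/(3+\gamma)$. At weak
coupling, the out-of-plane nematic thus has the \emph{lower} reduced transition
temperature, opposite to the ordering tentatively suggested in
Ref.~\cite{PSM}. This conclusion does not use the loop expansion.

For sodium, we also need $\varphi$. Equations~\eqref{matching}
and~\eqref{density} give
$\mu/\kb T=u[D+\alpha(D-K)/N+M\gamma\ell]$ at one loop. It follows that
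$\partial_D\varphi=-2\alpha K/N+2M\gamma\ell$. Integration with
$\mathrm dD=(1-N/K)\mathrm dK$ leads to
\be
\mathcal P=\frac{N\pi^2}{6}+\frac{\cz}{4\pi}\Big[D^2+\frac\alpha N(D-K)^2
-2\alpha K+2M\gamma\ell\,(D-K)+O(D/S+\ln K)\Big].
\ee
We obtain $T'_{\mathrm{BKT}}\approx0.83$ for the out-of-plane nematic. For the
in-plane nematic, we obtain $0.89$ with $D_c=20.7$ and $0.87$ with $D_c=22.2$.
Reversing the order would require an in-plane $D_c$ above $27$.

\section{Discussion}
We have derived the dependence of the critical density of a 2D
antiferromagnetic spin-$1$ Bose gas on both couplings. The density branch
contributes $\ln(1/\cz)$, each spin branch contributes $\ln(1/\cs)$, and their
interactions add $4\ln\ln(\cz/\cs)$. This explains why Eq.~\eqref{scalar} gives
far too small a value with either coupling. The $N=2$ results also apply to a
balanced binary mixture with intraspecies coupling $\cz+\cs$ and interspecies
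coupling $\cz-\cs$. Its critical phase-space density diverges logarithmically
at the miscibility threshold.

The value $D\approx25$ of Ref.~\cite{PSM} lies between our two estimates for
sodium. A closer comparison is not warranted, because that value counts only
the classical-field atoms. Moreover, the simulated cloud of $15000$ such atoms
has a Thomas-Fermi radius of only six or seven spin healing lengths
$(4\cs n)^{-1/2}$.

Finite size matters especially for the out-of-plane nematic. Realistic clouds
are smaller than the correlation length of $\hat{\bm n}$, so their HQVs retain
a spin energy. We expect free HQVs to remain rare in such clouds down to
$D_s\approx8$, which corresponds to $D\approx28$ for sodium. The
relation~\eqref{main} can be tested on the superfluid side without locating the
transition.

We have not determined $C_2$ and $C_3$ exactly. Each is a single number that a
Monte Carlo study of the model~\eqref{nlsm} could fix, as was done for $C$ in
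Ref.~\cite{PRS}. We have also omitted the corrections to the classical-field
description. These are controlled by $\mu/\kb T$, which is about $0.15$ at the
out-of-plane transition for the sodium parameters.

\appendix*
\section{Normal density at two loops}

The twist adds $q^2|\vec\chi|^2+2\bm q\cdot\mathrm{Im}\,\vec\chi^{\,*}\cdot
\nabla\vec\chi$ to the integrand of Eq.~\eqref{action}. The first term
contributes $q^2\langle|\vec\psi|^2\rangle$ to $f$. We keep only the second,
whose contribution is $-\rho_nq^2$ with $\rho_n=D+N/\ep-D_s$.

Write $\sqrt2\,\vec\chi=(F+\phi_1+i\phi_2,\ \bm\phi_3+i\bm\phi_4)$, where
$F^2=2\rho$ and $\bm\phi_{3,4}$ have $M$ components. The squared masses of the
four fields are $x=2u\rho$, $0$, $0$, and $y=\gamma x$. With $x'=x+2y$, the
cubic and quartic vertices are
\begin{align}
FV_3&=\frac x2\phi_1(\phi_1^2+\phi_2^2+\bm\phi_3^2)+\frac{x'}2\phi_1\bm\phi_4^2
-y\,\phi_2\,\bm\phi_3\cdot\bm\phi_4,\\
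F^2V_4&=\frac x8(\phi_1^2+\phi_2^2+\bm\phi_3^2+\bm\phi_4^2)^2
+\frac y2\big[(\phi_1\bm\phi_4-\phi_2\bm\phi_3)^2+\bm\phi_3^2\bm\phi_4^2
-(\bm\phi_3\cdot\bm\phi_4)^2\big].
\end{align}

The twist couples $\phi_1$ to $\phi_2$ and $\bm\phi_3$ to $\bm\phi_4$. The
determinants of these blocks are $k^2(k^2+z)-4(\bm q\cdot\bm k)^2$ with $z=x$
and $z=y$. Let $g_z(\bm r)$ be the propagator $1/(k^2+z)$ in real space, and
set $w_z=(g_0-g_z)/z$. At order $q^2$, we may replace $4q_iq_j$ by
$\tau\delta_{ij}$, where $\tau=4q^2/d$. The propagators are then
\be
\begin{gathered}
G_1=g_x-\tau\partial_xg_x,\quad G_2=g_0+\tau w_x,\quad
G_3=g_0+\tau w_y,\quad G_4=g_y-\tau\partial_yg_y,\\
G_{12}=-G_{21}=-2\bm q\cdot\nabla w_x,\qquad
G_{34}=-G_{43}=-2\bm q\cdot\nabla w_y .
\end{gathered}
\ee
We abbreviate $a=t(x)$ and $b=t(y)$. In dimensional regularization,
$g_0(0)=0$. At one loop, the twist changes $f$ by $-\tau(a+Mb)/2$, and
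\be
\label{density}
\langle|\vec\psi|^2\rangle=\rho-a-M\gamma b .
\ee

The two-loop term is $f_2=(U-\frac12\int\mathcal S)/F^2$, where $\int$ stands
for $\int\mathrm d\bm r/4\pi$. The figure-eight and one-particle-reducible
diagrams give
\be
U=\frac x4(G_1^2+G_2^2+MG_3^2+MG_4^2)
+\frac{My}2\big[G_1G_4+G_2G_3+(M-1)G_3G_4\big]
-\frac{\Sigma W}2-\frac{W^2}{2x},
\ee
with $\Sigma=G_1+G_2+M(G_3+G_4)$, $W=xG_1+MyG_4$, and all propagators at
$\bm r=0$. The sunset diagrams give
\be
\begin{split}
\mathcal S={}&\frac{x^2}2\big[3G_1^3+G_1G_2^2+(6G_1-2G_2)G_{12}^2\big]
+M\Big[\frac12G_1(x^2G_3^2+x'^2G_4^2)+y^2G_2G_3G_4\\
&+(xx'G_1-y^2G_2)G_{34}^2-2y(xG_3-x'G_4)G_{12}G_{34}\Big].
\end{split}
\ee

We need $Y=\partial_\tau U$ and $X_1+MX_2=\partial_\tau\int\mathcal S$ at
$\tau=0$. At $\bm r=0$, the $\tau$ derivatives of $G_1,\dots,G_4$ are
$\ep a/x$, $-a/x$, $-b/y$, and $\ep b/y$. Thus
\be
\label{Y}
\begin{split}
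Y={}&\frac\ep2\Big[a^2+\frac M\gamma b^2+M(1+\gamma)ab-(a+Mb)^2\Big]
-\frac{M(M-1)}2b^2\\
&+(a+M\gamma b)\Big[\frac{1-\ep}2\Big(a+\frac M\gamma b\Big)-\ep(a+Mb)\Big].
\end{split}
\ee
For the sunsets, define $I_{xyz}=\int g_xg_yg_z$, which is homogeneous of
degree $-1-2\ep$. Integration by parts with $\nabla^2w_x=-g_x$ gives
\be
2xy\int g_z\nabla w_x\cdot\nabla w_y=zI_{z00}+(x-z)I_{xz0}+(y-z)I_{yz0}
+(z-x-y)I_{xyz}-t(x)t(y).
\ee
When this is applied to $\mathcal S$, the integrals $I_{xx0}$ and $I_{yy0}$
cancel, and we find for any $d$
\begin{align}
X_1={}&3\ep\,xI_{xxx}+(2+\ep)\,xI_{x00}-a^2,\\
X_2={}&\Big(\frac1{2\gamma^2}+\frac2\gamma-\frac12+\ep\Big)xI_{x00}
+(1+3\gamma+2\ep)\,yI_{y00}
-\frac{(1-\gamma^2)(1+3\gamma)}{\gamma^2}(x-y)I_{xy0}\notag\\
&+(1+2\gamma)\Big(\frac{1-2\gamma}{2\gamma^2}-1\Big)xI_{xyy}
-\frac{x'^2}2(\partial_x+\partial_y)I_{xyy}
+\Big(\frac12-\frac{1+2\gamma}{2\gamma^2}\Big)b^2-2\gamma ab .
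\label{X2}
\end{align}
Here $\partial_y$ acts on both $y$ lines.

The standard two-loop vacuum integrals~\cite{Ford} take the following form near
$d=2$. The integral $I_{xxx}$ is finite, and up to $O(\ep)$,
\be
\begin{gathered}
xI_{x00}=a^2+\zeta,\qquad yI_{y00}=b^2+\zeta,\qquad
(x-y)I_{xy0}=a(a-b)+2\,\mathrm{Li}_2(1-\gamma),\\
xI_{xyy}=\sigma(\gamma)=\int_0^\infty
\frac{2\vartheta\,\mathrm d\vartheta}{1+2\gamma(\cosh\vartheta-1)},\qquad
(1-4\gamma)\sigma'=2\sigma-2\ell/\gamma .
\end{gathered}
\ee

It remains to eliminate $\rho$. At one loop, $\rho=D_s+\delta$ with
$\delta=a+M\gamma b+(a+Mb)/(1-\ep)$, and $a,b\propto\rho^{-\ep}$. From now on,
we evaluate $a$ and $b$ at $x=2uD_s$. Then
\be
\label{rhon}
\rho_n=\frac1{1-\ep}\Big[a+Mb+\frac Z{D_s}\Big],\qquad
Z=\frac{X_1+MX_2}2-Y-\ep\,\delta\,(a+Mb).
\ee
The terms of $Z$ that are quadratic in $a$ and $b$ combine into
\be
\frac M2\Big(3\gamma+\frac12-\frac1\gamma-\frac1{2\gamma^2}\Big)(b-a)^2
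+M\ep(b-a)\Big[\Big(1-\frac1{2\gamma}\Big)b-\frac a2\Big]
-\frac{\ep^2}{1-\ep}(a+Mb)^2 .
\ee
All poles cancel, since $b-a\to\ell$ and $\ep a,\ep b\to1$. Adding the finite
terms, we obtain $Z=\zeta-N^2+M(4\ell+\eta)$, where
\be
\label{eta}
\begin{split}
2\eta+8\ell={}&\Big(3\gamma+\frac12-\frac1\gamma-\frac1{2\gamma^2}\Big)\ell^2
+\frac{4(1-\gamma)(2+\gamma)}{1-4\gamma}\,\ell
+\Big(3\gamma+\frac12+\frac2\gamma+\frac1{2\gamma^2}\Big)\zeta\\
&-\frac{2(1-\gamma^2)(1+3\gamma)}{\gamma^2}\,\mathrm{Li}_2(1-\gamma)
+\frac{(1+2\gamma)(1-\gamma)^2(1-4\gamma-4\gamma^2)}{2\gamma^2(1-4\gamma)}\,
\sigma(\gamma).
\end{split}
\ee
Equation~\eqref{rhon} now reads
$D=D_s+N+\ln(\pi/\cz D_s)+M\ln(\pi/\cs D_s)+Z/D_s$. Replacing $D_s$ by $S-N$
removes the term $-N^2$ and gives Eq.~\eqref{twoloop}.

The apparent pole of Eq.~\eqref{eta} at $\gamma=1/4$ cancels because
$\sigma(1/4)=4\ln4$. For small $\gamma$,
\begin{align*}
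\sigma&=(1+2\gamma+6\gamma^2)(\ell^2+\zeta)-4\gamma(\ell+1)
-\gamma^2(14\ell+11)+\dots,\\
2\,\mathrm{Li}_2(1-\gamma)&=\zeta-2\gamma(\ell+1)-\gamma^2(\ell+\tfrac12)+\dots
\end{align*}
The negative powers of $\gamma$ and the terms $\ell^2$ cancel, and the
right-hand side of Eq.~\eqref{eta} becomes $8\ell+\zeta+1+O(\gamma\ell^2)$.
This establishes the coefficient $4$ in Eq.~\eqref{twoloop} and the value of
$\eta(0)$.

Finally, the result for the $\sigma$ model~\eqref{nlsm} follows from the same
diagrams by expanding in $1/x$ before integrating~\cite{Beneke}. This sets
$a=I_{xxx}=I_{x00}=I_{xy0}=0$ and
$xI_{xyy}=b^2[1+2\gamma+(4+4/d)\gamma^2+\dots]$. Equations~\eqref{Y}
and~\eqref{X2} reduce to
\be
Y=\Big(\frac{M\ep}{2\gamma}+\frac M2-\ep M^2\Big)b^2,\qquad
X_2=\Big(\frac\ep\gamma+1+9\ep+\ep^2\Big)b^2+\zeta .
\ee
The bare couplings $\kappa_B$ and $v_B$ of the $\sigma$ model therefore satisfy
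\be
\kappa_B=D_s+\frac M{1-\ep}\Big[b+\frac1{D_s}
\Big(\frac92\ep b^2+\frac{\zeta+1}2-M\Big)\Big],\qquad b=t(2v_BD_s).
\ee
In units with $\Lambda=1$, the poles are removed by
$\kappa_B=\kappa+M/\ep+M/(2\ep\kappa)$ and $v_B=v_\Lambda[1+4/(\ep\kappa)]$.
These are the counterterms implied by Eq.~\eqref{flow}. The finite part is
\be
\label{kappa}
\kappa=D_s+M(L+1)+\frac M{D_s}\Big(5L+\frac\zeta2+1-M\Big)+O(D_s^{-2}),\qquad
L=\ln\frac{\Lambda^2}{2v_\Lambda D_s}.
\ee
When this is inserted into Eq.~\eqref{invariant}, $L$ drops out and
\be
\mathcal I=D_s+N-(N+4)\ln D_s
+\frac{1}{D_s}\Big[\frac{M(\zeta-11)}2-M^2-4\Big]+O(D_s^{-2}).
\ee
Written in terms of $S$, this is Eq.~\eqref{IR}.

\end{document}
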